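\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbf{R}}
\newcommand\esp{\mathbf{E}}
\newcommand\ud{\mathrm{d}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Leb{\mathrm{Leb}}

\title{On the boundary regularity of quadratic barycentric transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which the optimal map of the quadratic barycentric transport problem has a H\"older inverse up to the boundary of a convex domain, and we find the best exponent. For densities bounded above and below on smooth uniformly convex domains, we prove that this map is globally bi-Lipschitz in the plane, and that this fails in every higher dimension.
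\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ and $\nu$ be compactly supported probability measures on $\R^d$, with $d\geq2$. The quadratic barycentric transport problem, introduced in \cite{GRST17}, is
\[
\overline{\mathcal T}_2(\nu|\mu)=\inf_{X\sim\mu,\,Y\sim\nu}\esp\,\|\esp(Y|X)-X\|^2 .
\]
Gozlan and Juillet \cite{GJ20} proved an analogue of Brenier's theorem for it (see also \cite{BBP19}). All optimal couplings satisfy $\esp(Y|X)=T(X)$ for the same map $T$, which is $1$-Lipschitz and is the gradient of a convex function. We call $T$ the \emph{Brenier--Strassen map}. The measure $\bar\mu=T_\#\mu$ is the Wasserstein projection of $\mu$ onto the measures dominated by $\nu$ in the convex order $\leq_c$ \cite{ACJ20,KR21}. Our starting point is the work of Gozlan, Le Gouic and Samson \cite{GLS25}, who showed that the martingales leading from $\bar\mu$ to $\nu$ are confined to the flat pieces of a dual optimizer. Other recent works treat the dependence of $\bar\mu$ on the marginals \cite{AJ25,KKN25}, uniqueness of dual optimizers \cite{Rua26}, and the Lipschitz bound on curved spaces \cite{GMO26}.

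The purpose of this paper is to find the analogue, for $T$, of Caffarelli's boundary regularity theory. Recall that the Brenier map between two densities bounded above and below on convex domains is a bi-H\"older homeomorphism of the closed domains, in every dimension \cite{Caf92}. It need not be Lipschitz \cite{Wan95}. Since $T$ is always Lipschitz, the question here is how much it can compress. The classical theory does not apply, because the target $\bar\mu$ of $T$ is unknown: it comes with no upper bound on its density, and its support need not be convex.

The answer turns out to depend on the dimension. Suppose that $\nu$ has a bounded density, and that $\mu$ dominates a multiple of the Lebesgue measure on a bounded convex domain $\Omega$ of class $C^{1,\alpha}$. Here $0\leq\alpha\leq1$, and $\alpha=0$ stands for an arbitrary convex domain. Theorem \ref{thm:holder} states that, if $d<4+2\alpha$, then
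\begin{equation}\label{eq:holder}
\|T(x)-T(x')\|\geq c\,\|x-x'\|^\beta,\qquad x,x'\in\overline\Omega,
\end{equation}
with
\begin{equation}\label{eq:beta}
\beta=\max\left\{\frac{d+\alpha}{1+\alpha},\ \frac{d+2\alpha}{4+2\alpha-d}\right\}.
\end{equation}
This exponent is optimal, and if $d\geq4+2\alpha$ then $T$ can be constant on a segment of $\partial\Omega$. So $T$ is always injective up to the boundary of a convex domain exactly when $d\leq3$, and of a smooth convex domain exactly when $d\leq5$. On a smooth uniformly convex domain, \eqref{eq:holder} holds in every dimension, with the optimal exponent $\max\{(d+1)/2,\,d-1\}$.

Suppose now, as in Caffarelli's theorem, that both densities are bounded above and below on convex domains. This does not prevent the collapse of a boundary segment when $d\geq4$ (Proposition \ref{prop:collapse}). In the plane, on the other hand, we obtain more than is true for Brenier maps: if both domains are uniformly convex and $\Omega$ is $C^{1,1}$, then
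\[
c\,\|x-x'\|\leq\|T(x)-T(x')\|\leq\|x-x'\|,\qquad x,x'\in\overline\Omega,
\]
with no continuity assumption on the densities (Theorem \ref{thm:plane}). In every dimension $d\geq3$ this fails, already for two concentric balls (Proposition \ref{prop:balls}). To our knowledge these are the first boundary estimates of this kind for a weak transport problem in dimension greater than one. We do not decide whether a two-sided bound on a convex target improves the exponent \eqref{eq:beta} or the threshold $4+2\alpha$ when $\alpha>0$.

Two ideas come from earlier work. We compare the dual optimizer with its maximum with an affine function. This device is due to Caffarelli and Lions, who used it for interior estimates in the Rochet--Chon\'e monopolist problem; see McCann, Rankin and Zhang \cite{MRZ23}, and \cite{MRZ24,CFZ26} for the boundary behaviour of that problem in the plane. We also use centred sections, as in \cite{Caf96}. Our sections are centred by a condition that involves both their slope and their centroid, so that their preimage under $T$ contains a box around a prescribed point of $\overline\Omega$. In the plane, we then use the confinement property of \cite{GLS25} to exclude long sections tangent to the boundary.

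Section \ref{sec:dual} collects the properties of dual optimizers that we need. Section \ref{sec:sections} contains the basic estimate on their sections. The H\"older bounds are proved in Section \ref{sec:holder} and the planar theorem in Section \ref{sec:plane}. Section \ref{sec:examples} shows that the results are optimal.

\section{Dual potentials and the optimal map}\label{sec:dual}
We write $|A|$ for the Lebesgue measure of $A$, and $K$ for the convex hull of $\supp\nu$.

\subsection*{A dual optimizer.}
We use the following results from \cite[Theorems 1.2 and 6.1]{GJ20} and \cite[Section 2]{GLS25}. There is a lower semicontinuous convex function $\bar f$, integrable with respect to $\nu$, such that the map $T=\nabla(\bar f+\frac12\|\cdot\|^2)^*$ satisfies
\[
\bar\mu:=T_\#\mu\leq_c\nu,\qquad \int\bar f\,\ud\bar\mu=\int\bar f\,\ud\nu .
\]
Optimal couplings exist, and all of them satisfy $\esp(Y|X)=T(X)$. As $T$ is continuous, its restriction to $\supp\mu$ does not depend on the choice of $\bar f$, and $T(\supp\mu)\subset K$.

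It is convenient to modify $\bar f$. Since $x-T(x)\in\partial\bar f(T(x))$, the function
\[
F(y)=\sup_{x\in\supp\mu}\big\{\bar f(T(x))+(x-T(x))\cdot(y-T(x))\big\}
\]
is convex and Lipschitz on $\R^d$, lies below $\bar f$, and equals $\bar f$ on $T(\supp\mu)$. Hence $\int F\,\ud\nu\leq\int\bar f\,\ud\nu=\int F\,\ud\bar\mu\leq\int F\,\ud\nu$. We set $f=F$ on $K$ and $f=+\infty$ elsewhere. Then
\begin{equation}\label{eq:opt}
\int f\,\ud\bar\mu=\int f\,\ud\nu,\qquad x-T(x)\in\partial f(T(x))\quad\text{for all }x\in\supp\mu .
\end{equation}
The second item of the next lemma is the form of \cite[Proposition 5]{GLS25} that we shall use.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item For every affine function $\ell$, $\int(\ell-f)_+\,\ud\bar\mu\leq\int(\ell-f)_+\,\ud\nu$.
\item If $(X,Y)$ is an optimal coupling, then $X-T(X)\in\partial f(Y)$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
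On $K$ we have $(\ell-f)_+=\max(F,\ell)-F$. So (i) follows from $\bar\mu\leq_c\nu$ and \eqref{eq:opt}. For (ii), the random variable $f(Y)-f(T(X))-(X-T(X))\cdot(Y-T(X))$ is nonnegative and has mean zero. It therefore vanishes, and the supporting plane of slope $X-T(X)$ also touches $f$ at $Y$.
\end{proof}

\subsection*{A criterion for optimality.}
For a convex function $g:\R^d\to\R$, let $P_g(x)$ be the minimizer of $g+\frac12\|x-\cdot\|^2$. Equivalently, $P_g(x)$ is the unique point $y$ with $x-y\in\partial g(y)$. Our examples rest on the following standard converse (compare \cite[Proposition 7]{GLS25}).

\begin{lemma}\label{lem:verif}
If $(P_g)_\#\mu\leq_c\nu$ and $\int g\circ P_g\,\ud\mu=\int g\,\ud\nu$, then $T=P_g$ on $\supp\mu$.
\end{lemma}
\begin{proof}
Take any coupling and set $B=\esp(Y|X)$. Then
\[
g(B)+\tfrac12\|X-B\|^2\geq g(P_g(X))+\tfrac12\|X-P_g(X)\|^2,
\]
with equality only where $B=P_g(X)$. Moreover $\esp g(B)\leq\esp g(Y)=\esp g(P_g(X))$. Hence $\esp\|X-B\|^2\geq\esp\|X-P_g(X)\|^2$, and equality forces $B=P_g(X)$ almost surely. Strassen's theorem \cite{Str65} provides a coupling with $B=P_g(X)$. We conclude by the continuity of $T$ and $P_g$.
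\end{proof}

\section{Sections of the dual potential}\label{sec:sections}
In Sections \ref{sec:sections}--\ref{sec:plane} we assume that $\nu\leq\Lambda\,\Leb$. In particular $K$ has nonempty interior. For a slope $a\in\R^d$ and a height $h>0$, set
\[
u_a(y)=f(y)-a\cdot y+f^*(a),\qquad S=S(a,h)=\{u_a\leq h\},\qquad W=S-S .
\]
The function $u_a$ has minimum $0$. The \emph{section} $S$ is a convex body contained in $K$. We denote its centroid by $b$, and the polar body of $W$ by $W^\circ$. The classical inclusion $b-S\subset d(S-b)$ gives
\begin{equation}\label{eq:centroid}
W\subset(d+1)(S-b),\qquad u_a(b)\leq\frac d{d+1}\,h .
\end{equation}
For the second inequality, let $z_0$ be a zero of $u_a$ and note that $b+(b-z_0)/d\in S$.

\subsection*{A mass estimate.}
A thin section has a large polar body. The following lemma says that this costs mass.

\begin{lemma}\label{lem:mass}
For all $a$ and $h$, \ $\mu\big(a+S+\frac h2W^\circ\big)\leq3^{d+1}\Lambda|S|$.
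\end{lemma}
\begin{proof}
Let $x=a+y+q\in\supp\mu$ with $y\in S$ and $q\in\frac h2W^\circ$, and put $z=T(x)$. By \eqref{eq:opt}, $y-z+q\in\partial u_a(z)$, so that
\[
u_a(z)\leq u_a(y)+q\cdot(z-y).
\]
Write $u_a(z)=\tau h$ and suppose that $\tau\geq1$. By convexity, $z'=z_0+(z-z_0)/\tau$ belongs to $S$. Hence $z-y=(\tau-1)(z'-z_0)+(z'-y)\in\tau W$. The last display gives $\tau\leq1+\tau/2$. In all cases, $u_a(T(x))\leq2h$.

We now apply Lemma \ref{lem:basic}(i) with $\ell-f=3h-u_a$:
\[
h\,\mu\big(a+S+\tfrac h2W^\circ\big)\leq\int(3h-u_a)_+\,\ud\bar\mu\leq3h\,\nu(u_a\leq3h).
\]
Since $\{u_a\leq3h\}\subset z_0+3(S-z_0)$, the right-hand side is at most $3^{d+1}h\Lambda|S|$.
\end{proof}

\subsection*{Centred sections.}
Fix two distinct points $x^0,x^1\in\supp\mu$ and a number $r>0$ such that
\begin{equation}\label{eq:setting}
\|T(x^1)-T(x^0)\|\leq r\leq\frac R{2\sqrt d},\qquad\text{where }R=\|x^1-x^0\|.
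\end{equation}
We set $h=rR$ and $x^*=(x^0+x^1)/2$. Our task is to bound $r$ from below. In the next statement $C_d$ depends only on $d$, and $c_d=1/(d(d+1))$.

\begin{lemma}\label{lem:centred}
There exist a slope $a$, an orthonormal basis $(e_i)$ and numbers $0<w_i\leq\operatorname{diam}K$ with the following properties. Let $S=S(a,h)$ and
\[
L_i=\max(w_i,h/w_i),\qquad Q=\{v:\ |v\cdot e_i|\leq L_i\text{ for all }i\}.
\]
\begin{enumerate}
\item $a+b=x^*$. For all $i$, $w_ie_i\in W$, and $|v\cdot e_i|\leq\sqrt d\,w_i$ for $v\in W$.
\item $\mu(x^*+c_dQ)\leq C_d\Lambda\,w_1\cdots w_d$.
\item $|(x^1-x^0)\cdot e_1|\geq R/\sqrt d$, \ $w_1\leq C_dr$, \ and $x^1-x^0\in C_dQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $u_a$ depends continuously on $a$, uniformly on $K$. The level set $\{u_a=h\}$ lies in $\partial S(a,h)$ and is thus negligible. So the centroid $b(a)\in K$ is a continuous function of $a$. By Brouwer's theorem, the map $a\mapsto x^*-b(a)$ has a fixed point in $x^*-K$, which we take for $a$. We take for $e_i$ and $w_i$ the axes and semi-axes of the John ellipsoid $\mathcal E$ of $W$. Since $\mathcal E\subset W\subset\sqrt d\,\mathcal E$, (i) holds.

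The convex set $a+S+\frac h2W^\circ=x^*+(S-b)+\frac h2W^\circ$ contains the points $x^*\pm w_ie_i/(d+1)$, by \eqref{eq:centroid}, and the points $x^*\pm he_i/(2\sqrt d\,w_i)$. As $2\sqrt d\leq d+1$, it contains $x^*\pm L_ie_i/(d+1)$, and hence $x^*+c_dQ$. So (ii) follows from Lemma \ref{lem:mass}.

To prove (iii), put $y^k=T(x^k)$ and $p^k=x^k-y^k\in\partial f(y^k)$ for $k=0,1$. Let $\bar y,\bar p$ be the averages of these vectors and $\Delta y,\Delta p$ their differences. By monotonicity $\Delta p\cdot\Delta y\geq0$, so $\|\Delta p\|\leq R$. From $u_a(b)\leq h+u_a(y^k)$ we get
\[
u_{p^k}(b)=f(b)-f(y^k)-p^k\cdot(b-y^k)\leq h+(a-p^k)\cdot(b-y^k).
\]
We average over $k$ and use the centring condition, in the form $b-\bar y=\bar p-a$:
\[
\tfrac12\big(u_{p^0}(b)+u_{p^1}(b)\big)\leq h-\|a-\bar p\|^2+\tfrac14\,\Delta p\cdot\Delta y\leq\tfrac54h .
\]
Both terms on the left are nonnegative, so $u_{p^k}(b)\leq\frac52h$. For $y\in S$ it follows that
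\[
(p^k-a)\cdot(y-b)=\big(u_a(y)-u_a(b)\big)-\big(u_{p^k}(y)-u_{p^k}(b)\big)\leq\tfrac72h .
\]
By \eqref{eq:centroid} and the symmetry of $W$, we get $|\Delta p\cdot v|\leq7(d+1)h$ for $v\in W$. In particular
\begin{equation}\label{eq:slab}
|\Delta p\cdot e_i|\leq7(d+1)\,h/w_i .
\end{equation}
Since $x^1-x^0=\Delta p+\Delta y$ and $\|\Delta y\|\leq r\leq\sqrt h\leq L_i$, we obtain $x^1-x^0\in C_dQ$. Finally, we number the axes so that $|(x^1-x^0)\cdot e_1|\geq R/\sqrt d$. Then $|\Delta p\cdot e_1|\geq R/(2\sqrt d)$ by \eqref{eq:setting}, and \eqref{eq:slab} gives $w_1\leq C_dr$.
\end{proof}

\section{H\"older estimates up to the boundary}\label{sec:holder}
Let $\Omega$ be a bounded open convex set and let $\delta(z)=\operatorname{dist}(z,\R^d\setminus\Omega)$. By convention, every such set is of class $C^{1,0}$. We say that $\Omega$ is \emph{uniformly convex} if there is $\rho_1>0$ such that each $\zeta\in\partial\Omega$ lies on the boundary of a ball of radius $\rho_1$ containing $\Omega$. If $n$ is the unit vector pointing from $\zeta$ to the centre of this ball, then
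\begin{equation}\label{eq:uc}
(x-\zeta)\cdot n\geq\frac{\|x-\zeta\|^2}{2\rho_1},\qquad x\in\overline\Omega .
\end{equation}
Averaging over the endpoints of a segment of length $R$ in $\overline\Omega$, we see that its midpoint is at distance at least $R^2/(8\rho_1)$ from $\partial\Omega$.

\begin{theorem}\label{thm:holder}
Let $\alpha\in[0,1]$ and let $\Omega$ be a bounded open convex set of class $C^{1,\alpha}$. Assume that $\mu\geq\lambda\,\Leb|_\Omega$ and $\nu\leq\Lambda\,\Leb$, with $\lambda>0$. Then
\[
\|T(x)-T(x')\|\geq c\,\|x-x'\|^\beta\qquad\text{for all }x,x'\in\overline\Omega
\]
in each of the following cases:
\begin{enumerate}
\item $d<4+2\alpha$, and $\beta$ is given by \eqref{eq:beta};
\item $\alpha=1$, $\Omega$ is uniformly convex, $d$ is arbitrary, and $\beta=\max\{(d+1)/2,\,d-1\}$.
\end{enumerate}
The constant $c>0$ depends only on $\Omega$, $\alpha$, $\lambda$, $\Lambda$ and $\operatorname{diam}K$.
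\end{theorem}

In this section $c$ and $C$ denote positive constants depending only on these data. We fix $x^0,x^1\in\overline\Omega$ and $r$ as in \eqref{eq:setting}, and keep the notation of Lemma \ref{lem:centred}. What matters is how deep the box around $x^*$ reaches into $\Omega$. We measure this by
\[
N=\max\big\{\delta(z):\ z\in x^*+\tfrac12c_dQ\big\}.
\]
The box $Q$ contains the ball of radius $\min_iL_i$. The set $\Omega$ contains the images of a fixed ball under the homotheties of centre $x^*$ and ratio in $(0,1]$. Therefore
\begin{equation}\label{eq:N}
N\geq\delta(x^*),\qquad c\min(1,L_1,\dots,L_d)\leq N\leq C .
\end{equation}

\begin{lemma}\label{lem:star}
Under the assumptions of Theorem \ref{thm:holder}, in any dimension,
\[
R\,\prod_{i=2}^d\frac{\min\big(L_i,N^{1/(1+\alpha)}\big)}{w_i}\leq Cr .
\]
\end{lemma}
\begin{proof}
Let $z$ achieve the maximum defining $N$, and put $s=N^{1/(1+\alpha)}$. We first show that $\overline\Omega$ contains a half-ball
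\[
\{z+v:\ \|v\|\leq cs,\ v\cdot n\geq0\}.
\]
If $\alpha=0$, or if $N$ is larger than a constant, the ball $B(z,N)$ is enough. Otherwise write $z=\zeta+Nn$, where $\zeta$ is a nearest boundary point and $n$ is the inner normal at $\zeta$. Near $\zeta$, the set $\overline\Omega$ contains all the points $\zeta+tn+v'$ with $v'\perp n$ and $t\geq C\|v'\|^{1+\alpha}$. This gives the claim.

Let $E=(x^*+c_dQ)\cap\overline\Omega$ and $Q_s=\{v:\ |v\cdot e_i|\leq\min(L_i,s)\text{ for all }i\}$. The convex set $E$ contains $z+\{v\in cQ_s:\ v\cdot n\geq0\}$. By Lemma \ref{lem:centred}(iii), it also contains a segment of length $cR$ parallel to $x^1-x^0$. Let $\pi$ be the orthogonal projection along this direction. The two halves of $Q_s$ are symmetric to each other, and the face of $Q_s$ orthogonal to $e_1$ is projected with an area factor at least $1/\sqrt d$. Hence
\[
\mathcal H^{d-1}(\pi E)\geq c\,\mathcal H^{d-1}(\pi Q_s)\geq c\prod_{i\geq2}\min(L_i,s).
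\]
By Steiner symmetrization, the volume of a convex body is at least $1/d$ times the length of a chord times the area of the projection along this chord. Thus $|E|\geq cR\prod_{i\geq2}\min(L_i,s)$. On the other hand, Lemma \ref{lem:centred} gives $\lambda|E|\leq Cr\prod_{i\geq2}w_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Since $\Omega$ is bounded and $\beta\geq1$, there is nothing to prove if $\|T(x^1)-T(x^0)\|\geq R/(2\sqrt d)$. Otherwise it is enough to show that $r\geq cR^\beta$ for every $r>0$ satisfying \eqref{eq:setting}.

Keep the notation $s=N^{1/(1+\alpha)}$. As $w_i\leq L_i$ and $w_i,s\leq C$, each factor of the product in Lemma \ref{lem:star} is at least $cs$. Let $j$ be an index for which $L_j$ is minimal.

If $j=1$, then $L_1\geq h/w_1\geq cR$. By \eqref{eq:N}, $N\geq c(R+\delta(x^*))$, and Lemma \ref{lem:star} gives $r\geq cRs^{d-1}$.

If $j\geq2$, then $s\geq cN\geq c\min(1,L_j)\geq cw_j$. So the factor of index $j$ is at least $c$, and $r\geq cRs^{d-2}$. In this case $N\geq c(\sqrt h+\delta(x^*))$, because $L_j\geq\sqrt h$.

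In both cases,
\begin{equation}\label{eq:key}
r\geq cR\,\min\left\{\big(R+\delta(x^*)\big)^{\frac{d-1}{1+\alpha}},\ \big(\sqrt{rR}+\delta(x^*)\big)^{\frac{d-2}{1+\alpha}}\right\}.
\end{equation}
For (i), we drop $\delta(x^*)$. Then either $r\geq cR^{(d+\alpha)/(1+\alpha)}$, or $r\geq cR(rR)^\theta$ with $\theta=\frac{d-2}{2+2\alpha}$. The condition $d<4+2\alpha$ means that $\theta<1$, and the second alternative becomes
\[
r\geq cR^{\frac{1+\theta}{1-\theta}}=cR^{\frac{d+2\alpha}{4+2\alpha-d}} .
\]
For (ii), we have $\delta(x^*)\geq cR^2$, and \eqref{eq:key} gives $r\geq c\min\{R^{(d+1)/2},R^{d-1}\}$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:key} holds in every dimension, and with $\alpha=0$ it gives $r\geq cR\,\delta(x^*)^{d-1}$. This is the counterpart of the interior estimate of Caffarelli and Lions. It shows that the singularities constructed in Section \ref{sec:examples} can only occur at the boundary.
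\end{remark}

\section{A global bi-Lipschitz estimate in the plane}\label{sec:plane}
So far we have not used any lower bound on $\nu$. In the plane, such a bound removes the loss in Theorem \ref{thm:holder} completely.

\begin{theorem}\label{thm:plane}
Let $\Omega,\Omega'\subset\R^2$ be bounded, open and uniformly convex, with $\Omega$ of class $C^{1,1}$. Assume that
\[
\lambda\,\Leb|_\Omega\leq\mu\leq\Lambda\,\Leb|_\Omega,\qquad \lambda\,\Leb|_{\Omega'}\leq\nu\leq\Lambda\,\Leb|_{\Omega'} .
\]
Then there is $c>0$, depending only on $\Omega,\Omega',\lambda,\Lambda$, such that
\[
c\,\|x-x'\|\leq\|T(x)-T(x')\|\leq\|x-x'\|,\qquad x,x'\in\overline\Omega .
\]
In particular, the projection $\bar\mu$ has a density between $\lambda$ and $\Lambda/c^2$ on $T(\Omega)$.
\end{theorem}

By Lemma \ref{lem:star}, the only obstruction is a section that is long, thin and tangent to $\partial\Omega$. We show that there would then be more target mass beyond the section than the source can supply.

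\begin{proof}
Take $x^0,x^1,r$ as in \eqref{eq:setting}. We may assume that $r\leq c_1R$ for a small constant $c_1$ chosen below. We write $w=w_2$, and we use coordinates in the basis $(e_1,e_2)$. We claim that
\begin{equation}\label{eq:claim}
N\geq\kappa^2w^2
\end{equation}
for a small constant $\kappa>0$. Given this, $\min(L_2,\sqrt N)\geq\kappa w$. Lemma \ref{lem:star} with $\alpha=1$ then yields $\kappa R\leq Cr$, which is the desired lower bound. The statement on $\bar\mu$ follows by a change of variables.

Suppose that \eqref{eq:claim} fails. Below, the constants $c,C$ do not depend on $\kappa$ or $c_1$. Since $\min(1,L_2)\geq cw^2$, \eqref{eq:N} shows that, for $\kappa$ small,
\begin{equation}\label{eq:thin}
w_1\leq L_1\leq C\kappa^2w^2,\qquad\delta(x^*)\leq\kappa^2w^2 .
\end{equation}

\smallskip\noindent\emph{Step 1: the position of $\Omega$.}
Write $x^*=\zeta+\delta(x^*)n$, with $\zeta\in\partial\Omega$ and $n$ the inner normal at $\zeta$. The interior ball condition gives $\delta(\zeta+v)\geq v\cdot n-C\|v\|^2$ for all $v$. We apply it to the points $x^*\pm\kappa we_2$, which belong to $x^*+\frac12c_dQ$. This gives $\kappa w|n_2|\leq N+C\kappa^2w^2$, and so $|n_2|\leq C\kappa w$. Changing the sign of $e_1$ if necessary, we get $\|n+e_1\|\leq C\kappa w$. Now \eqref{eq:uc} implies that, whenever $x^*+v\in\overline\Omega$,
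\begin{equation}\label{eq:cap}
v_1\leq-v\cdot n+C\kappa w\|v\|\leq C\kappa^2w^2-c\|v\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: a rectangle beyond the section.}
By \eqref{eq:centroid}, the points $b\pm\frac w3e_2$ belong to $S\subset K=\overline{\Omega'}$. As $\Omega'$ is uniformly convex, it contains the ball $B(b,cw^2)$. By convexity, for $\kappa$ small, $\overline{\Omega'}$ contains the rectangle
\[
\mathcal B=\{b+v:\ \kappa w^2\leq v_1\leq2\kappa w^2,\ |v_2|\leq w/6\}.
\]
Hence $\nu(\mathcal B)\geq\lambda\kappa w^3/3$. Since $S-b\subset\{|v_1|\leq\sqrt2\,w_1\}$, \eqref{eq:thin} shows that $\mathcal B$ does not meet $S$.

Let $y=b+v\in\mathcal B$ and $q\in\partial u_a(y)$. For every $y'\in S$ we have $q\cdot(y-y')\geq u_a(y)-u_a(y')>0$. Taking $y'=b\pm\frac w3e_2$, with the sign of $q_2$, we obtain $q_1v_1>|q_2|w/6$. Therefore
\begin{equation}\label{eq:cone}
q_1>0,\qquad|q_2|\leq12\kappa w\,q_1,\qquad q\cdot v\leq2q_1v_1 .
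\end{equation}
The segment from $b$ to $y$ leaves $S$ at a point $b+tv$ where $u_a=h$, and $t\leq\sqrt2\,w_1/v_1$. By convexity and \eqref{eq:centroid},
\[
q\cdot v\geq u_a(y)-u_a(b)\geq\frac h{3t}\geq\frac{hv_1}{3\sqrt2\,w_1}.
\]
Since $w_1\leq Cr=C\sqrt{hr/R}$, we can fix $c_1$ so small that this and \eqref{eq:cone} imply
\begin{equation}\label{eq:large}
q_1\geq\frac h{6\sqrt2\,w_1}\geq\sqrt h .
\end{equation}

\smallskip\noindent\emph{Step 3: where the mass of $\mathcal B$ comes from.}
Let $(X,Y)$ be an optimal coupling, and put $q=X-T(X)-a$. By \eqref{eq:opt} and Lemma \ref{lem:basic}(ii), $q$ is almost surely a subgradient of $u_a$ both at $T(X)$ and at $Y$. The first fact gives $q\cdot(T(X)-b)\geq u_a(T(X))-u_a(b)\geq-h$. The second shows that \eqref{eq:cone} and \eqref{eq:large} hold on the event $\{Y\in\mathcal B\}$.

Put $V=X-x^*$. As $x^*=a+b$, we have $V=T(X)-b+q$. So, almost surely on $\{Y\in\mathcal B\}$,
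\[
q\cdot V\geq\|q\|^2-h\geq0,\qquad\text{and hence}\qquad V_1\geq-12\kappa w|V_2| .
\]
Together with \eqref{eq:cap}, this forces $\|V\|\leq C\kappa w$, and then $|V_1|\leq C\kappa^2w^2$. Thus $X$ lies in a fixed rectangle of area $C\kappa^3w^3$. We conclude that
\[
\lambda\kappa w^3/3\leq\nu(\mathcal B)\leq C\Lambda\kappa^3w^3,
\]
which is false for $\kappa$ small. This proves \eqref{eq:claim}.
\end{proof}

\section{Optimality of the results}\label{sec:examples}
In each example we choose a convex function $g$ and a measure $\mu$. We then obtain $\nu$ by spreading $(P_g)_\#\mu$ inside convex sets on which $g$ is affine, so that Lemma \ref{lem:verif} gives $T=P_g$. We use repeatedly the following fact: the image of a measure under a homothety of ratio at most $1$, centred at its barycentre, is dominated by that measure in the convex order. We do not normalize the common total mass of $\mu$ and $\nu$. We write $x=(x_1,x')=(x_1,x_2,x'')$, and $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.

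\subsection*{The exponents and the critical dimension.}

\begin{proposition}\label{prop:sharp}
In both cases of Theorem \ref{thm:holder}, the exponent $\beta$ cannot be decreased. If $d\geq4+2\alpha$, there are data satisfying the assumptions on $\Omega,\mu,\nu$ of that theorem for which $T$ is constant on a segment of $\partial\Omega$. For $\alpha=1$ this domain can be taken of class $C^\infty$.
\end{proposition}
\begin{proof}
In all the cases $\mu$ is the uniform probability measure on $\Omega$.

\smallskip\noindent\emph{The exponent $(d+\alpha)/(1+\alpha)$.}
Let $\Omega=\{x_1^2+\|x'\|^{1+\alpha}<x_1\}$, which is a ball when $\alpha=1$. Let $\Phi$ be the distribution function of $x_1$ under $\mu$, so that $\Phi(t)\asymp t^{(d+\alpha)/(1+\alpha)}$ near $0$. Choose $\varepsilon>0$ with $\varepsilon\Phi'\leq1$. Let $g$ be the convex function of $y_1$ with derivative $\Phi^{-1}(y_1/\varepsilon)-y_1$ on $[0,\varepsilon]$, extended affinely. Then $P_g(x)=(\varepsilon\Phi(x_1),x')$ on $\overline\Omega$. Given its first coordinate, $(P_g)_\#\mu$ is uniform on a centred ball of radius less than $1$. So we may take $\nu$ uniform on $(0,\varepsilon)\times\{\|y'\|<1\}$. We get $\|T(t,0)-T(0)\|\asymp t^{(d+\alpha)/(1+\alpha)}$.

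\smallskip\noindent\emph{A family of planar potentials.}
Let $d\geq3$ and $m=(d-2)/(1+\alpha)$. For $\gamma>1$ and $\sigma\geq\max(\gamma,2)$, set
\[
g(y)=\rho^\sigma,\qquad\rho=\big(y_1^2+|y_2|^{2\gamma}\big)^{1/(2\gamma)} .
\]
This function is convex, being a power $\sigma/\gamma\geq1$ of the convex function $\|(y_1,|y_2|^\gamma)\|$. As a function of $(y_1,y_2)$, it is $C^2$ away from the origin and homogeneous of degree $\sigma$ under the dilations $(t^\gamma y_1,ty_2)$. So, on bounded sets,
\[
|\partial_2g|\leq C\rho,\qquad\partial_{22}g\leq C,\qquad\partial_{11}g\leq C\rho^{\sigma-2\gamma}.
\]
The map $P_g$ fixes $x''$ and preserves the half-space $\{x_2>0\}$. Its inverse there is $y\mapsto x=y+\nabla g(y)$. This inverse satisfies $x_2\leq C\rho$, and its Jacobian is at most $C(1+\rho^{\sigma-2\gamma})$.

We shall take $\Omega\subset\{\|x''\|^{1+\alpha}<x_2<1\}$, with centred balls as $x''$-sections. The marginal of $\mu$ in $(x_1,x_2)$ then has density at most $Cx_2^m$. Hence the marginal $\eta$ of $(P_g)_\#\mu$ in $(y_1,y_2)$ has a bounded density as soon as
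\begin{equation}\label{eq:admissible}
2\gamma-\sigma\leq m .
\end{equation}
Let $\nu$ be the product of $\eta$ with the uniform law on the unit ball of $\R^{d-2}$. Then $\nu$ has a bounded density and $T=P_g$.

\smallskip\noindent\emph{The second exponent in \eqref{eq:beta}, and the collapse.}
Let $\chi$ be a smooth nonnegative convex function on $\R$ vanishing exactly on $[-1,1]$. The domain
\[
\Omega=\{\chi(x_1)+x_2^2+\|x''\|^{1+\alpha}<x_2\}
\]
is bounded, convex and $C^{1,\alpha}$, and it is smooth if $\alpha=1$. Its boundary contains the segment $\{(t,0,0):\ |t|\leq1\}$. Take $\sigma=2$ and $\gamma=1+\min(m,2)/2$, so that \eqref{eq:admissible} holds. As $g$ is even in $y_2$, $T$ acts on this segment as the map associated with the function $|y_1|^{2/\gamma}$ of one variable. If $m<2$, we find for small $t>0$
\[
\|T(t,0,0)-T(0)\|\asymp t^{\frac\gamma{2-\gamma}}=t^{\frac{2+m}{2-m}}=t^{\frac{d+2\alpha}{4+2\alpha-d}} .
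\]
If $m\geq2$, that is if $d\geq4+2\alpha$, then $\gamma=2$ and $T$ vanishes on the whole segment. For $d=2$ the second exponent in \eqref{eq:beta} equals $1$ and plays no role.

\smallskip\noindent\emph{The exponent $d-1$.}
Only $d\geq4$ needs to be considered. Let $\Omega$ be the ball $\{\|x\|^2<x_2\}$, and take $\gamma=(d-1)/2$ and $\sigma=d/2$. Then \eqref{eq:admissible} holds with $\alpha=1$. Let $y^\pm=(\pm\varepsilon t^\gamma,t,0)$ and $x^\pm=y^\pm+\nabla g(y^\pm)$. Since $\sigma-\gamma=1/2$, we have $\pm x_1^\pm\asymp\varepsilon\sqrt t$ and $t\leq x_2^\pm\leq Ct$. So $x^\pm\in\Omega$ for a fixed small $\varepsilon$ and all small $t$, and $\|y^+-y^-\|\asymp\|x^+-x^-\|^{d-1}$.
\end{proof}

The first example, with $d=2$ and $\alpha=1$, transports the uniform measure on a disc to the uniform measure on a rectangle. It shows that the uniform convexity of $\Omega'$ cannot be removed from Theorem \ref{thm:plane}.

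\subsection*{Collapse between convex domains.}
The next result shows that the analogue of Caffarelli's theorem is false from dimension four on. By Theorem \ref{thm:holder}, it is true in dimensions two and three.

\begin{proposition}\label{prop:collapse}
For every $d\geq4$ there are bounded convex domains $\Omega,\Omega'$, and measures $\mu,\nu$ with densities bounded above and below on them, such that $T$ is constant on a segment of $\partial\Omega$.
\end{proposition}
\begin{proof}
Put $\xi=y_1$ and $\eta=y_2-y_1$, and consider the convex function and the convex planar domain
\[
g=\max_{0\leq t\leq1}\Big\{t\xi+\big(2-\tfrac{t^2}2\big)\eta^2\Big\},\qquad G=\{0<\eta<1,\ \eta^3<\xi<2\}.
\]
On $G_0=G\cap\{\xi<\eta^2\}$ the maximizer is $t=\xi/\eta^2$. On $G_1=G\cap\{\xi>\eta^2\}$ it is $t=1$. We first work in the plane, where
\[
\Psi(y):=y+\nabla g(y)=\big(\xi+t-(4-t^2)\eta,\ \xi+(5-t^2)\eta\big).
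\]
At the origin, $\partial g(0)=[0,1]\times\{0\}$. The preimage of $\partial G$ under $P_g$ therefore consists of the arc $(2\eta^3-3\eta,5\eta)$, $0\leq\eta\leq1$, followed by the polygonal line through
\[
(-1,5),\quad(0,6),\quad(3,2),\quad(1,0),\quad(0,0).
\]
This is a closed convex curve. So $\omega=P_g^{-1}(G)=\Psi(G)$ is the convex domain that it bounds. We set
\[
\Omega=\{x:\ (x_1,x_2)\in\omega,\ |x_3|,|x_4|<x_2,\ |x_i|<1\text{ for }i\geq5\},\qquad\Omega'=G\times(-6,6)^{d-2}.
\]

The planar marginal $\mu_0$ of $\Leb|_\Omega$ has density proportional to $x_2^2$ on $\omega$. On $G_0$, the Hessian of $g$ in the variables $(\xi,\eta)$ has entries $\eta^{-2}$, $-2t/\eta$ and $4+3t^2$, and determinant $(4-t^2)/\eta^2$. Hence $\det D\Psi\asymp\eta^{-2}$ there, while $x_2\asymp\eta$. On $G_1$ the map $\Psi$ is affine. So the density of $(P_g)_\#\mu_0$ is bounded above on $G$, and bounded below on $G_0$.

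It remains to fill $G_1$. Let $U=\Leb|_{G_1}$. Let $U'$ be obtained from $U$ by contracting each segment $G_1\cap\{\eta=\text{const}\}$ by the factor $1/2$ about its midpoint. The function $g$ is affine on these segments. Moreover $\Psi_\#U'$ has a bounded density and is carried by $\omega\cap\{x_2\geq1/2\}$. Let $\mu$ have planar marginal $\mu_0+\Psi_\#U'$, with uniform conditional laws on the $x''$-sections of $\Omega$. Let $\nu$ be the product of $(P_g)_\#\mu_0+U$ with the uniform law on $(-6,6)^{d-2}$.

Both densities are bounded above and below. We pass from $(P_g)_\#\mu$ to $\nu$ by spreading first in the variable $y''$, and then along the segments of $G_1$. So $T=P_g$, and $T(t,0,0)=0$ for $0\leq t\leq1$.
\end{proof}

\subsection*{Two balls in higher dimension.}
We finally show that Theorem \ref{thm:plane} is specific to the plane.

\begin{proposition}\label{prop:balls}
For every $d\geq3$ there are concentric balls $\Omega,\Omega'$, and measures $\mu,\nu$ with densities bounded above and below on them, such that the inverse of $T|_\Omega$ is not Lipschitz.
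\end{proposition}
\begin{proof}
Let $\theta>0$ be small. Let $\Omega$ and $\Omega'$ be the balls of centre $(0,1,0)$ and radii $1$ and $1+\theta$. Set
\[
g=\max_{|s|\leq\theta}\ell_s,\qquad\ell_s(y)=s^3y_1-s^4y_2-s^8/2 .
\]
We have $\partial_s\ell_s=s^2\big(3y_1-4s(y_2+s^4)\big)$. For $y_1\neq0$, the bracket has exactly one root with the sign of $y_1$, and the maximizer is this root, truncated to $[-\theta,\theta]$. So, up to a negligible set, $\R^d$ is partitioned into convex cells on which $g$ is affine. These are the two solid cells $\{g=\ell_{\pm\theta}\}$ and the half-hyperplanes
\[
H_s=\{3y_1=4s(y_2+s^4),\ y_2>-s^4\},\qquad|s|<\theta .
\]
On the cell of parameter $s$, the map $\Psi(y)=y+\nabla g(y)$ is the translation by $(s^3,-s^4,0)$. On the union of the $H_s$, in the coordinates $(s,y_2,y'')$, the Lebesgue measures $\ud y$ and $\ud x$, where $x=\Psi(y)$, have respective densities
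\begin{equation}\label{eq:jac}
\tfrac43(y_2+5s^4)\qquad\text{and}\qquad\tfrac43(y_2+9s^4)+3s^2 .
\end{equation}
For $x\in\Omega$ we have $y_2=x_2+s^4>0$ and $x_2+s^4\geq2s^2\sqrt{x_2}$. Hence the Jacobian of $\Psi$ is at most $2+2x_2^{-1/2}$ on $P_g(\Omega)$.

We first spread $(P_g)_\#\Leb|_\Omega$. The part coming from $\{x_2\geq\theta^2/8\}$ has a bounded density, and we leave it unchanged. On the remaining part, the $x''$-sections of $\Omega$ are centred balls of radius at most $\sqrt{2x_2}\leq\theta/2$. The planar marginal of Lebesgue measure has density at most $Cx_2^{(d-2)/2}\leq Cx_2^{1/2}$ there, since $d\geq3$. So its image under $P_g$ has a bounded density. We replace the conditional laws of $y''$ by the uniform law on $\{\|y''\|<\theta/2\}$. The resulting measure $\nu_0$ has a bounded density. It is carried by $\Omega'$, because $\|\nabla g\|\leq2\theta^3<\theta/2$.

Next, disintegrate $U=\Leb|_{\Omega'}$ along the cells. As $\theta\to0$, the barycentres of the two solid cells tend to those of the half-balls $\Omega\cap\{\pm x_1>0\}$. By \eqref{eq:jac}, the barycentres of the other cells tend, uniformly in $s$, to that of $\Omega\cap\{x_1=0\}$ weighted by $x_2$. These three limits are interior points of $\Omega$. Let $U'$ be obtained from $U$ by contracting each cell about its barycentre by a fixed small factor. For $\theta$ small, $\Psi_\#U'$ is carried by a compact subset of $\Omega$. By \eqref{eq:jac} it has a bounded density. We set
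\[
\mu=\Leb|_\Omega+\Psi_\#U',\qquad\nu=\nu_0+U .
\]
Both densities are bounded above and below, and Lemma \ref{lem:verif} gives $T=P_g$.

For small $t>0$, the points $y^\pm=(\pm4t^5,2t^4,0)$ lie on $H_{\pm t}$. Their images $x^\pm=\Psi(y^\pm)=(\pm(t^3+4t^5),t^4,0)$ lie in $\Omega$. We have $\|x^+-x^-\|\geq2t^3$, whereas $\|T(x^+)-T(x^-)\|=8t^5$.
\end{proof}

\begin{thebibliography}{GRST17}
\bibitem[ACJ20]{ACJ20} A. Alfonsi, J. Corbetta and B. Jourdain, Sampling of probability measures in the convex order by Wasserstein projection, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem[AJ25]{AJ25} A. Alfonsi and B. Jourdain, Wasserstein projections in the convex order: regularity and characterization in the quadratic Gaussian case, arXiv:2506.23981.
\bibitem[BBP19]{BBP19} J. Backhoff-Veraguas, M. Beiglb\"ock and G. Pammer, Existence, duality, and cyclical monotonicity for weak transport costs, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
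\bibitem[Caf92]{Caf92} L. A. Caffarelli, Boundary regularity of maps with convex potentials, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem[Caf96]{Caf96} L. A. Caffarelli, Boundary regularity of maps with convex potentials II, \emph{Ann. of Math.} 144 (1996).
\bibitem[CFZ26]{CFZ26} S. Chen, A. Figalli and Y. R.-Y. Zhang, Global regularity and free boundary geometry in the planar Chon\'e--Rochet model, arXiv:2603.21196.
\bibitem[GJ20]{GJ20} N. Gozlan and N. Juillet, On a mixture of Brenier and Strassen theorems, \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem[GLS25]{GLS25} N. Gozlan, T. Le Gouic and P.-M. Samson, On the quadratic barycentric transport problem, arXiv:2509.04935 (version of September 2025).
\bibitem[GMO26]{GMO26} N. Gozlan, H. Malamut and S. Ohta, A Brenier--Strassen theorem on CAT($\kappa$) spaces, arXiv:2607.26671.
\bibitem[GRST17]{GRST17} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, Kantorovich duality for general transport costs and applications, \emph{J. Funct. Anal.} 273 (2017).
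\bibitem[KKN25]{KKN25} J. Kim, Y.-H. Kim and A. Natale, Stability of Wasserstein projections in convex order via metric extrapolation, arXiv:2507.19221.
\bibitem[KR21]{KR21} Y.-H. Kim and Y. L. Ruan, Backward and forward Wasserstein projections in stochastic order, arXiv:2110.04822.
\bibitem[MRZ23]{MRZ23} R. J. McCann, C. Rankin and K. S. Zhang, $C^{1,1}$ regularity for principal-agent problems, arXiv:2303.04937.
\bibitem[MRZ24]{MRZ24} R. J. McCann, C. Rankin and K. S. Zhang, The monopolist's free boundary problem in the plane, arXiv:2412.15505.
\bibitem[Rua26]{Rua26} Y. Ruan, Central limit theorem for Wasserstein projection: the case of convex order, arXiv:2608.29565.
\bibitem[Str65]{Str65} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965).
\bibitem[Wan95]{Wan95} X.-J. Wang, Some counterexamples to the regularity of Monge--Amp\`ere equations, \emph{Proc. Amer. Math. Soc.} 123 (1995).
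\end{thebibliography}

\end{document}
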